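\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\Sz}{\mathscr{S}_0}
\newcommand{\Ss}{\mathscr{S}_{0,\sigma}}
\newcommand{\Cs}{C^\infty_{0,\sigma}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of existence, uniqueness and regularity for time-periodic Navier--Stokes flow with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
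\maketitle

\begin{abstract}
Kyed proved that the Navier--Stokes equations in $\R^3$ with a non-zero drift and a small time-periodic force have a strong time-periodic solution, which satisfies the energy equality and is the only physically reasonable weak solution. We give a short proof of this theorem, including the linear theory, from classical inequalities. The linear estimates are deduced from the $L^s$ estimate for the heat operator. The energy equality and uniqueness follow from one identity, which requires no additional regularity of the weak solution. Higher regularity of strong solutions of any size is obtained by difference quotients.
\end{abstract}

\section{Introduction}

Fix a period $T>0$ and a number $\lambda\neq0$. This paper concerns the system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu-\Delta u-\lambda\partial_1u+\nabla p+u\cdot\nabla u=f&&\text{in }\R^3\times\R,\\
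&\Div u=0&&\text{in }\R^3\times\R,
\end{aligned}\right.
\end{equation}
where the velocity $u$, the pressure $p$ and the force $f$ are $T$-periodic in time. It describes a viscous incompressible fluid as seen from a frame that travels with velocity $\lambda e_1$.

Periodic flows were first studied by \textsc{Serrin} \cite{Serrin59}, \textsc{Prodi} \cite{Prodi} and \textsc{Yudovich} \cite{Yudovich}; for unbounded domains see, for example, \textsc{Kozono} and \textsc{Nakao} \cite{KN}. Strong solutions to \eqref{NS} were constructed for small data by \textsc{Kyed} \cite{Kyed}, who also proved their uniqueness among weak solutions and their regularity. His argument has four substantial ingredients. The first is the maximal regularity theorem of \cite{KyedMR}, proved by transferring Fourier multipliers to the group $\R^3\times\R/T\Z$. The second is the $L^q$ theory of the steady Oseen system \cite[Theorem VII.4.1]{GaldiBook}. The third is a summability theorem for weak solutions of the nonlinear steady problem \cite[Lemma X.6.1]{GaldiBook}, which is used to improve a weak solution before it is compared with the strong one. The fourth is a bootstrap with time derivatives of order $\frac12$. The linear theory has since been developed by \textsc{Eiter}, \textsc{Galdi}, \textsc{Kyed} and \textsc{Shibata} \cite{EK,GK,EKS}. The regularity theory for exterior domains in \cite{Eiter} again relies on transference, the steady summability theorem and fractional derivatives.

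We prove Kyed's theorem without quoting any of these four ingredients. The only singular integral estimates we use are the textbook ones for $\partial_t-\Delta$ and $\Delta$, which involve neither periodicity nor drift. The proof rests on three observations.
\begin{enumerate}[1)]
\item The heat estimate for $\nabla^2u$ is unaffected by a Galilean change of frame and passes to periodic functions. The drift term is then controlled by the equation itself for the time average of $u$. For the remainder it is absorbed by Poincar\'e's inequality in time.
\item A weak solution lies in $L^6+L^2$ by definition, and every term of the equation for the strong solution lies in $L^{6/5}\cap L^2$. Hence the two solutions can be tested against each other as they stand. The improvement of the weak solution in \cite[Lemma 5.9]{Kyed} is unnecessary, and so is a separate proof of the energy equality.
\item The nonlinearity is controlled by a norm of lower order. This gives both the contraction and, by difference quotients, all higher regularity.
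\end{enumerate}

The individual devices are known. The function spaces and the splitting into time average and remainder are those of \cite{Kyed,KyedMR}, and the fixed point map is that of \cite{Kyed}. Averaging an estimate over many periods is the elementary idea behind transference theorems such as \textsc{de Leeuw}'s \cite{deLeeuw}. It was applied to periodic flow in bounded domains by \textsc{Galdi} \cite{GaldiCyl}; see also \cite[Section 5]{GK}. A change of frame was used to derive steady Oseen estimates from parabolic ones by \textsc{Galdi} and \textsc{Kyed} \cite{GKsimple}. Uniqueness by testing two solutions against each other is classical \cite{Serrin63}, and the final inequality of our uniqueness proof is the one in \cite{Kyed}, where the method is credited to \textsc{Galdi}. The method of difference quotients is \textsc{Nirenberg}'s.

\section{Statement of the main results}

We regard $T$-periodic functions as functions on $G:=\R^3\times\R/T\Z$, with measure $\frac1T\,dx\,dt$. We write $\norm{\cdot}_s$ for the norm of $L^s(G)$ and $(y,z):=\int_Gy\cdot z$. For a function independent of time, $\norm{\cdot}_s$ is the norm of $L^s(\R^3)$. The symbol $\Cs$ stands for smooth solenoidal fields with compact support. We set
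\[
\proj u:=\frac1T\int_0^Tu(\cdot,t)\,dt,\qquad \proj_\bot u:=u-\proj u .
\]
Throughout, $1<q\le\frac43$ and $4<r<\infty$. We put
\[
a:=\frac{2q}{2-q},\qquad b:=\frac{4q}{4-q},\qquad\text{so that}\quad q<b\le2<a\le4<r .
\]

Let $X_{\rm Oseen}$ be the space of solenoidal fields $v$ on $\R^3$ with finite norm
\[
\norm{v}_a+\norm{\nabla v}_b+\norm{\partial_1v}_q+\norm{\nabla^2v}_q+\norm{\nabla^2v}_r .
\]
Let $W^{2,1,s}_\sigma$ be the closure of $\Cs(G)$ in the norm $\norm{w}_s+\norm{\nabla w}_s+\norm{\nabla^2w}_s+\norm{\partial_tw}_s$, and let
\[
W_\bot:=\{w\in W^{2,1,q}_\sigma\cap W^{2,1,r}_\sigma\mid\proj w=0\}.
\]
Let $X_{\rm pres}$ be the space of functions $p$ on $G$ with finite norm
\[
\norm{p}_{L^q(0,T;L^{3q/(3-q)}(\R^3))}+\norm{\nabla p}_q+\norm{\nabla p}_r .
\]
Up to equivalence of norms, these are the three Banach spaces of \cite{Kyed}.\footnote{We refer to the arXiv version of \cite{Kyed}. Its definition of the Oseen norm has the misprint $\frac4{4-q}$ for the exponent $\frac{4q}{4-q}$ used in its proofs.} The spaces of velocities, solutions and forces are
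\[
X:=X_{\rm Oseen}\oplus W_\bot,\qquad E:=X\times X_{\rm pres},\qquad Y:=L^q(G)^3\cap L^r(G)^3 .
\]
Direct sums, products and intersections carry the sum of the norms. For $u\in X$ we always write $u=v+w$, with $v=\proj u$ and $w=\proj_\bot u$. We also need $Y^m:=W^{m,q}(G)^3\cap W^{m,r}(G)^3$, where derivatives are taken in all four variables, and
\[
H:=L^2\big(0,T;D^{1,2}_{0,\sigma}(\R^3)\big).
\]
As usual, $D^{1,2}_{0,\sigma}(\R^3)$ is the completion of $\Cs(\R^3)$ in the norm $\norm{\nabla\cdot}_2$. It consists of the solenoidal fields in $L^6$ with gradient in $L^2$.

\begin{defn}[{\cite[Definition 2.1]{Kyed}}]\label{def:weak}
A field $U$ on $G$ is a \emph{physically reasonable weak solution} to \eqref{NS} if
\begin{enumerate}[1)]
\item $U\in H$;
\item $\proj_\bot U\in L^\infty(0,T;L^2(\R^3)^3)$;
\item for every $\Phi\in\Cs(G)$,
\begin{equation}\label{weak}
-(U,\partial_t\Phi)+(\nabla U,\nabla\Phi)-\lambda(\partial_1U,\Phi)+(U\cdot\nabla U,\Phi)=(f,\Phi);
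\end{equation}
\item $\norm{\nabla U}_2^2\le(f,U)$.
\end{enumerate}
\end{defn}

The main theorem is \cite[Theorem 2.3]{Kyed}.

\begin{thm}\label{thm:main}
Let $q\in(1,\frac65]$, $r\in(4,\infty)$ and $\lambda\ne0$. There is $\varepsilon>0$ such that \eqref{NS} has a solution $(u,p)\in E$ whenever $f\in Y$ and $\norm{f}_Y\le\varepsilon$. The field $u$ satisfies the energy equality
\begin{equation}\label{energy}
\norm{\nabla u}_2^2=(f,u).
\end{equation}
It is a physically reasonable weak solution, and there is no other.
\end{thm}

The second theorem needs no smallness. It is proved in \cite[Theorem 2.4]{Kyed} for $r>8$.

\begin{thm}\label{thm:reg}
Let $q\in(1,\frac43]$, $r\in(4,\infty)$, $\lambda\neq0$, $m\in\N_0$ and $f\in Y^m$. If $(u,p)\in E$ solves \eqref{NS}, then $(\partial^\gamma u,\partial^\gamma p)\in E$ for every space-time derivative $\partial^\gamma$ of order $|\gamma|\le m$.
\end{thm}

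Sobolev's embedding theorem then gives:

\begin{cor}\label{cor:smooth}
If in addition $f\in Y^m$ for all $m$, then $u$ and $p$ are smooth.
\end{cor}

In \cite{Kyed} it is also asserted that $\partial_t^mp\in L^r_{\rm loc}$ in Theorem \ref{thm:reg}, and that the corollary holds for every smooth $f$. These two side assertions are false as stated. Remark \ref{rem:local} gives a counterexample and derives the other local assertions of \cite[Theorem 2.4]{Kyed}. Theorem \ref{thm:main} is not affected.

\section{Notation and classical inequalities}

The operators $\nabla$, $\Delta$, $\Div$ and $\curl$ act in $x$. We put
\[
L:=\partial_t-\Delta-\lambda\partial_1,\qquad L^*:=-\partial_t-\Delta+\lambda\partial_1 .
\]
Constants $C$ depend only on $\lambda$, $T$ and the exponents, unless we say otherwise. We use the following standard facts, in which $s,s_0,s_2\in(1,\infty)$.

\emph{Estimates for the heat operator and the Laplacian.} For Schwartz functions $\psi$ on $\R^3\times\R$ and $\varphi$ on $\R^3$,
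\begin{equation}\label{heat}
\norm{\nabla^2\psi}_{L^s(\R^4)}\le C\norm{(\partial_t-\Delta)\psi}_{L^s(\R^4)},\qquad
\norm{\nabla^2\varphi}_s\le C\norm{\Delta\varphi}_s .
\end{equation}
These are Marcinkiewicz's theorem \cite[Corollary 5.2.5]{Grafakos} for the symbols $\xi_j\xi_k/(i\tau+|\xi|^2)$ and $\xi_j\xi_k/|\xi|^2$.

\emph{Young's inequality for weak type kernels} \cite[Theorem 1.4.24]{Grafakos}. If a function $K$ on $\R^3$ satisfies $|\{|K|>\mu\}|\le C\mu^{-2}$ for all $\mu>0$, then, since $\frac1a=\frac1q-\frac12$,
\begin{equation}\label{young}
\norm{K*\varphi}_a\le C\norm{\varphi}_q .
\end{equation}

\emph{Sobolev and Gagliardo--Nirenberg inequalities} \cite{Nirenberg}. For $s<3$ and Schwartz functions on $\R^3$ we have $\norm{\varphi}_{3s/(3-s)}\le C\norm{\nabla\varphi}_s$. Moreover, whenever the right-hand sides are finite,
\begin{align}
\norm{\nabla z}_s^2&\le C\norm{z}_{s_0}\norm{\nabla^2z}_{s_2}&&\text{on $\R^3$ or $G$, if }\tfrac2s=\tfrac1{s_0}+\tfrac1{s_2},\label{GN1}\\
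\norm{z}_r&\le C\big(\norm{z}_a+\norm{\nabla^2z}_r\big)&&\text{on }\R^3,\label{GN2}\\
\norm{z}_\infty&\le\theta\big(\norm{\nabla z}_r+\norm{\partial_tz}_r\big)+C_\theta\norm{z}_r&&\text{on $G$, for every }\theta>0.\label{GN3}
\end{align}
Inequality \eqref{GN1} passes from $\R^3$ to $G$ by H\"older's inequality in $t$. Inequality \eqref{GN3} is the embedding $W^{1,r}\subset L^\infty$ on small cubes of $\R^4$.

\emph{Poincar\'e's inequality in time.} If $\proj w=0$, then $|w(x,t)|\le\int_0^T|\partial_tw(x,\tau)|\,d\tau$. Therefore
\begin{equation}\label{poincare}
\norm{w}_s\le\norm{w}_{L^\infty(0,T;L^s(\R^3))}\le T\norm{\partial_tw}_s .
\end{equation}

\section{Reformulation as an operator equation}

\subsection{Test functions}

Let $\Sz$ be the space of real-valued finite sums $\sum_k\varphi_k(x)e^{2\pi ikt/T}$ whose coefficients have Fourier transforms $\widehat{\varphi_k}\in C_0^\infty(\R^3\setminus\{0\})$. Let $\Ss$ be the space of solenoidal fields in $\Sz^3$, and put $E_0:=\Ss\times\Sz$.

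\begin{lem}\label{lem:test}
\begin{enumerate}[(i)]
\item The operators $\Delta$, $L$ and $L^*$ are bijections of $\Sz$ and of $\Ss$. Moreover, $\Sz^3=\Ss+\nabla\Sz$.
\item $\Sz$ is dense in $L^{s_1}(G)\cap L^{s_2}(G)$ for all $s_1,s_2\in(1,\infty)$.
\item Every $\Phi\in\Ss$ is a limit of fields in $\Cs(G)$, with all derivatives converging in $L^\infty(0,T;L^s(\R^3))$ for every $s\in[1,\infty]$. In particular, $E_0\subset E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The three operators commute with $\Div$. They multiply $\widehat{\varphi_k}$ by $-|\xi|^2$ or by $|\xi|^2\pm i(2\pi k/T-\lambda\xi_1)$, and these factors do not vanish for $\xi\ne0$. If $g\in\Sz^3$, then $g-\nabla\Delta^{-1}\Div g\in\Ss$.

(ii) Finite sums with $\widehat{\varphi_k}\in C_0^\infty(\R^3)$ are dense, so we need only remove the frequencies near $0$. Choose $\rho$ with $\widehat\rho\in C_0^\infty(\R^3)$ equal to $1$ near $0$, and let $\rho_R:=R^{-3}\rho(\cdot/R)$. Then $\varphi_k-\rho_R*\varphi_k$ is an admissible coefficient. For $s>1$ we have $\norm{\rho_R*\varphi_k}_s\le\norm{\rho_R}_s\norm{\varphi_k}_1\to0$ as $R\to\infty$.

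(iii) We have $\Phi=\curl\Psi$ with $\Psi:=-\Delta^{-1}\curl\Phi\in\Sz^3$. Take $\curl(\chi(x/R)\Psi)$, where $\chi\in C_0^\infty(\R^3)$ equals $1$ near $0$, and let $R\to\infty$.
\end{proof}

\subsection{Function spaces}

The nonlinear term is controlled by the norm
\[
[u]:=\norm{u}_a+\norm{u}_\infty+\norm{\nabla u}_2+\norm{\nabla u}_r .
\]

\begin{lem}\label{lem:emb}
For $u,z\in X$ and $\theta>0$,
\begin{align}
[u]&\le C\norm{u}_X,\label{emb}\\
\norm{u\cdot\nabla z}_Y&\le[u]\,[z],\label{product}\\
[z]&\le\theta\norm{z}_X+C_\theta\big(\norm{z}_2+\norm{z}_r\big)\qquad\text{if }z\in L^2(G)^3.\label{lower}
\end{align}
\end{lem}

\begin{proof}
By \eqref{GN2} and \eqref{GN1}, $\norm{v}_r+\norm{\nabla v}_r\le C\norm{u}_X$. Thus $u$, $\nabla u$ and $\partial_tu$ are controlled in $L^r$, and \eqref{GN3} bounds $\norm{u}_\infty$. The inclusions $L^q\cap L^r\subset L^a\cap L^2$ and $L^b\cap L^r\subset L^2$ give the rest of \eqref{emb}.

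For \eqref{product}, H\"older's inequality yields $\norm{u\cdot\nabla z}_q\le\norm{u}_a\norm{\nabla z}_2$ and $\norm{u\cdot\nabla z}_r\le\norm{u}_\infty\norm{\nabla z}_r$.

For \eqref{lower}, we have $\norm{z}_a\le\norm{z}_2+\norm{z}_r$, and \eqref{GN3} handles $\norm{z}_\infty$. Finally, \eqref{GN1} gives $\norm{\nabla z}_s^2\le C\norm{z}_s\norm{z}_X$ for $s=2$ and $s=r$.
\end{proof}

\subsection{Reformulation}

By the definition of the norms and \eqref{emb}, the operator
\[
\A:E\to Y,\qquad\A(u,p):=Lu+\nabla p,
\]
is bounded. For $(u,p)\in E$, the system \eqref{NS} is the equation
\begin{equation}\label{op}
\A(u,p)=f-u\cdot\nabla u\quad\text{in }Y .
\end{equation}

\section{Proof of main theorems}

We first show that $\A$ is invertible.

\begin{lem}\label{lem:apriori}
Every $u\in\Ss$ satisfies $\norm{u}_X\le C\norm{Lu}_Y$.
\end{lem}

\begin{proof}
Let $s\in\{q,r\}$.

\emph{Second derivatives.} For $N\in\N$ choose $\eta_N\in C_0^\infty(-T,(N+1)T)$ equal to $1$ on $[0,NT]$, with $\eta_N$ and $\eta_N'$ bounded uniformly in $N$. The field $\psi(x,t):=\eta_N(t)\,u(x-\lambda te_1,t)$ is a Schwartz function on $\R^4$, and
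\[
(\partial_t-\Delta)\psi(x,t)=(\eta_NLu+\eta_N'u)(x-\lambda te_1,t).
\]
Translations preserve integrals over $\R^3$, so \eqref{heat} gives
\[
N\norm{\nabla^2u}_s^s\le C\big((N+2)\norm{Lu}_s^s+2\norm{u}_s^s\big).
\]
Dividing by $N$ and letting $N\to\infty$, we obtain
\begin{equation}\label{second}
\norm{\nabla^2u}_s\le C\norm{Lu}_s .
\end{equation}
This applies also to $v=\proj u$ and $w=\proj_\bot u$, which belong to $\Ss$. Since $\proj$ commutes with $L$ and is bounded on $Y$, we may estimate $v$ and $w$ separately.

\emph{The oscillating part.} By \eqref{GN1}, \eqref{poincare} and \eqref{second},
\[
\norm{\nabla w}_s^2\le C\norm{w}_s\norm{\nabla^2w}_s\le C\norm{\partial_tw}_s\norm{Lw}_s .
\]
The identity $\partial_tw=Lw+\Delta w+\lambda\partial_1w$ therefore gives
\[
\norm{\partial_tw}_s\le C\norm{Lw}_s+C\norm{\partial_tw}_s^{1/2}\norm{Lw}_s^{1/2}.
\]
Hence $\norm{\partial_tw}_s\le C\norm{Lw}_s$, and the same bound follows for $\norm{w}_s$ and $\norm{\nabla w}_s$.

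\emph{The steady part.} Here $\lambda\partial_1v=-Lv-\Delta v$ and $\lambda\neq0$, so $\norm{\partial_1v}_q\le C\norm{Lv}_q$ by \eqref{second}. Now treat $x_1$ as a time variable. Then $v=K*(\partial_1-\partial_2^2-\partial_3^2)v$, where $K$ is the planar heat kernel:
\[
K(x)=\frac1{4\pi x_1}\exp\Big(-\frac{x_2^2+x_3^2}{4x_1}\Big)\ \text{ for }x_1>0,\qquad K(x)=0\ \text{ for }x_1\le0 .
\]
Since $0\le K(x)\le C(|x_1|+x_2^2+x_3^2)^{-1}$, we have $|\{K>\mu\}|\le C\mu^{-2}$. By \eqref{young},
\[
\norm{v}_a\le C\big(\norm{\partial_1v}_q+\norm{\nabla^2v}_q\big)\le C\norm{Lv}_q .
\]
Finally $\frac2b=\frac1a+\frac1q$, so \eqref{GN1} gives $\norm{\nabla v}_b^2\le C\norm{v}_a\norm{\nabla^2v}_q\le C\norm{Lv}_q^2$.
\end{proof}

\begin{lem}\label{lem:iso}
The operator $\A:E\to Y$ is an isomorphism, and $E_0$ is dense in $E$.
\end{lem}

\begin{proof}
Given $g\in\Sz^3$, put $p:=\Div\Delta^{-1}g$ and $u:=L^{-1}(g-\nabla p)$. Then $(u,p)\in E_0$ and $\A(u,p)=g$. The second estimate in \eqref{heat} and Sobolev's inequality, applied at each time, give $\norm{p}_{X_{\rm pres}}\le C\norm{g}_Y$. With Lemma \ref{lem:apriori} we get $\norm{(u,p)}_E\le C\norm{g}_Y$. Since $\Sz^3$ is dense in $Y$, every $g\in Y$ has a preimage in the closure of $E_0$ with the same bound. Both assertions thus follow once $\A$ is shown to be injective.

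Let $\A(u,p)=0$. For $(\Phi,\pi)\in E_0$, integration by parts gives
\[
(u,L^*\Phi+\nabla\pi)=(Lu+\nabla p,\Phi)=0 .
\]
By Lemma \ref{lem:test}(i), the field $u\in L^a(G)^3$ annihilates $\Sz^3$, so $u=0$ by Lemma \ref{lem:test}(ii). Then $\nabla p=0$, and the integrability of $p$ forces $p=0$.
\end{proof}

The next lemma contains both the energy equality and uniqueness. We write
\[
B(y,z,u):=(y\cdot\nabla z,u).
\]

\begin{lem}\label{lem:cross}
Let $q\le\frac65$. Every $u\in X$ has properties 1) and 2) of Definition \ref{def:weak}, and there is a constant $C_0$ such that
\begin{equation}\label{tri}
|B(y,z,u)|+|B(u,z,y)|\le C_0\norm{u}_X\norm{\nabla y}_2\norm{\nabla z}_2\qquad(u\in X,\ y,z\in H).
\end{equation}
If $f\in Y$, if $(u,p)\in E$ solves \eqref{NS}, and if $U$ has properties 1)--3), then
\begin{equation}\label{cross}
2(\nabla U,\nabla u)=(f,U)+(f,u)-B(U-u,U-u,u).
\end{equation}
\end{lem}

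\begin{proof}
By \eqref{emb}, $u\in L^6$ and $\nabla u\in L^2$, so $u\in H$. Property 2) is \eqref{poincare} with $s=2$. Since $q\le\frac65$, we have $a\le3$. Thus \eqref{emb} for $v$ and \eqref{poincare} with $s=3$ for $w$ give
\begin{equation}\label{L3}
\norm{u}_{L^\infty(0,T;L^3(\R^3))}\le C\norm{u}_X .
\end{equation}
H\"older's inequality in $x$ with exponents $6$, $2$, $3$ and Sobolev's inequality now prove \eqref{tri}.

To prove \eqref{cross}, let $(\Phi,\pi)\in E_0$. The fields $U$, $\nabla U$, $U\cdot\nabla U$ and $f$ are integrable in time with values in $L^6$, $L^2$, $L^{3/2}$ and $L^q$, respectively. Hence \eqref{weak} holds for $\Phi$, by Lemma \ref{lem:test}(iii). Integration by parts in $x$ gives
\[
(U,\partial_t\Phi)+(\nabla U,\nabla\Phi)+\lambda(\partial_1U,\Phi)=(\A(\Phi,\pi),U).
\]
When we add this to \eqref{weak}, the time derivatives and the drift terms cancel:
\begin{equation}\label{sum}
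2(\nabla U,\nabla\Phi)+B(U,U,\Phi)=(\A(\Phi,\pi),U)+(f,\Phi).
\end{equation}
Each term of \eqref{sum} is continuous in $(\Phi,\pi)\in E$. On the left this follows from \eqref{emb} and \eqref{tri}. For $(f,\Phi)$ it follows from \eqref{L3} and $f\in L^{3/2}$. For the remaining term it follows from the boundedness of $\A$ and from
\[
U=\proj U+\proj_\bot U\in L^6(G)^3+L^2(G)^3,\qquad Y\subset L^{6/5}(G)^3\cap L^2(G)^3 .
\]
Since $E_0$ is dense in $E$, we may take $(\Phi,\pi)=(u,p)$. In view of \eqref{op}, this gives
\begin{equation}\label{sum2}
2(\nabla U,\nabla u)=(f,U)+(f,u)-B(U,U,u)-B(u,u,U).
\end{equation}
For $z\in\Cs(G)$, integration by parts shows that $B(z,u,u)=0$ and $B(u,u,z)=-B(u,z,u)$. By \eqref{tri} and density, both identities hold for all $z\in H$. Consequently
\[
B(U,U,u)+B(u,u,U)=B(U-u,U,u)=B(U-u,U-u,u),
\]
and \eqref{sum2} becomes \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
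\emph{Existence.} By Lemmas \ref{lem:iso} and \ref{lem:emb}, there is $M$ such that
\[
\norm{\A^{-1}g}_E\le M\norm{g}_Y,\qquad\norm{\A^{-1}(u\cdot\nabla z)}_E\le M\norm{u}_X\norm{z}_X .
\]
Choose $\varepsilon>0$ with $8M^2\varepsilon\le1$ and $4C_0M\varepsilon\le1$, and let $\norm{f}_Y\le\varepsilon$. Consider the map
\[
(u,p)\mapsto\A^{-1}(f-u\cdot\nabla u)
\]
on the closed ball of radius $2M\varepsilon$ about $0$ in $E$. Its values have norm at most $M\varepsilon+4M^3\varepsilon^2\le2M\varepsilon$. Because $u\cdot\nabla u-z\cdot\nabla z=(u-z)\cdot\nabla u+z\cdot\nabla(u-z)$, its Lipschitz constant is at most $4M^2\varepsilon\le\frac12$. Its fixed point $(u,p)$ solves \eqref{op}, and $C_0\norm{u}_X\le\frac12$.

\emph{Energy equality.} The field $u$ has properties 1) and 2) by Lemma \ref{lem:cross}, and property 3) by integration by parts. Taking $U=u$ in \eqref{cross} gives \eqref{energy}. In particular, $u$ is a physically reasonable weak solution.

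\emph{Uniqueness.} Let $U$ be any such solution, and put $d:=U-u$. Expand $\norm{\nabla d}_2^2$ and insert \eqref{cross} and \eqref{energy}. Property 4) and \eqref{tri} then yield
\[
\norm{\nabla d}_2^2=\norm{\nabla U}_2^2-(f,U)+B(d,d,u)\le B(d,d,u)\le\tfrac12\norm{\nabla d}_2^2 .
\]
Thus $\nabla d=0$, and $d=0$ because $d\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $D$ be one of $\partial_1,\partial_2,\partial_3,\partial_t$. Let $\tau_h$ be translation by $h\neq0$ in the corresponding variable, and put $\delta_h:=(\tau_h-1)/h$. Translations preserve all our norms and commute with $\A$. If $g$ and $Dg$ belong to $Y$, then $\delta_hg\to Dg$ in $Y$ as $h\to0$, and hence $D\A^{-1}g=\A^{-1}Dg\in E$. It therefore suffices to show that
\[
g:=f-u\cdot\nabla u=\A(u,p)
\]
belongs to $Y^m$.

We know that $g\in Y^0=Y$. Suppose that $g\in Y^k$ for some $k<m$. Then $(\partial^\gamma u,\partial^\gamma p)=\A^{-1}\partial^\gamma g\in E$ for $|\gamma|\le k$, and
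\[
\Lambda_h:=\sum_{|\gamma|\le k}\norm{\delta_h\partial^\gamma g}_Y
\]
is finite. In the rest of the proof constants may depend on $u$, $f$ and $k$, but not on $h$. We apply Leibniz's rule to $\partial^\gamma(u\cdot\nabla u)$ and use $\delta_h(y\cdot\nabla z)=\delta_hy\cdot\nabla z+\tau_hy\cdot\nabla\delta_hz$. Since $f\in Y^{k+1}$, estimates \eqref{product} and \eqref{emb} give
\[
\Lambda_h\le C+C\sum_{|\gamma|\le k}[\delta_h\partial^\gamma u].
\]
For $|\gamma|\le k$, Lemma \ref{lem:iso} shows that $\norm{\delta_h\partial^\gamma u}_X\le C\Lambda_h$. For $s=2$ and $s=r$ we also have
\[
\norm{\delta_h\partial^\gamma u}_s\le\norm{D\partial^\gamma u}_s\le C\norm{\partial^\gamma u}_X\le C .
\]
Hence \eqref{lower} yields $\Lambda_h\le C\theta\Lambda_h+C_\theta$. Choosing $\theta$ small, we see that $\Lambda_h$ is bounded uniformly in $h$. By weak compactness in $L^q$ and $L^r$, $D\partial^\gamma g\in Y$ for all $|\gamma|\le k$. As $D$ was arbitrary, $g\in Y^{k+1}$.
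\end{proof}

\begin{rem}\label{rem:local}
We close with the local assertions of \cite[Theorem 2.4 and Corollary 2.5]{Kyed}. In the setting of Theorem \ref{thm:reg}, let $|\gamma|\le m$. By \eqref{emb}, the field $\partial^\gamma u$ lies in $L^r(G)$ together with its time derivative and its spatial derivatives up to order two. The same holds for $\partial^\gamma v$ and $\partial^\gamma w$. Also $\nabla\partial^\gamma p\in L^r(G)$, and $\partial^\gamma p\in L^r(G)$ if $\partial^\gamma$ contains a spatial derivative.

Only the pure time derivatives of $p$ remain. Let $\bar p(t)$ be the mean of $p(\cdot,t)$ over the unit ball $B_1$. Poincar\'e's inequality on balls gives $\partial_t^j(p-\bar p)\in L^r_{\rm loc}$ for $j\le m$. Since $\bar p\in W^{m,q}(\R/T\Z)$, it follows that $\partial_t^jp\in L^r_{\rm loc}$ for $j<m$.

For $j=m$ the subtraction of $\bar p$ cannot be omitted. Let $\chi\in C_0^\infty(\R^3)$ equal $1$ on $B_1$, and let $c\in C_0^\infty(T/2,T)$ be non-zero with integral zero. With $R_k:=16^k$, put
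\[
p(x,t):=\sum_{k\ge1}c_k(t)\,\chi(x/R_k),\qquad c_k(t):=2^{-k}R_k\,c(R_k^3t)\quad(0\le t\le T),
\]
and extend periodically. The $k$-th term has norm $C2^{-k}$ in $X_{\rm pres}$. So $(0,p)\in E$ solves \eqref{NS} with $f:=\nabla p\in Y$. This force is smooth, because its series is locally finite. However, the terms of $p$ have disjoint supports, and their norms in $L^r(B_1\times(0,T))$ equal $C2^{(3-12/r)k}$, which tends to infinity. Thus $p\notin L^r_{\rm loc}$, and in particular $p$ is not smooth. If each $c_k$ is replaced by its $m$-th periodic primitive of mean zero, then $f\in Y^m$ by \eqref{poincare}, while $\partial_t^mp\notin L^r_{\rm loc}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{deLeeuw} K.~de Leeuw. On $L_p$ multipliers. \emph{Ann. of Math.} 81 (1965), 364--379.

\bibitem{Eiter} T.~Eiter. On the regularity of weak solutions to time-periodic Navier--Stokes equations in exterior domains. arXiv:2212.00429.

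\bibitem{EK} T.~Eiter and M.~Kyed. Time-periodic linearized Navier--Stokes equations: an approach based on Fourier multipliers. In \emph{Particles in Flows}, Birkh\"auser, 2017.

\bibitem{EKS} T.~Eiter, M.~Kyed and Y.~Shibata. Periodic $L_p$ estimates by $\mathscr R$-boundedness: applications to the Navier--Stokes equations. arXiv:2204.11290.

\bibitem{GaldiBook} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}. 2nd ed., Springer, 2011.

\bibitem{GaldiCyl} G.~P. Galdi. On time-periodic flow of a viscous liquid past a moving cylinder. \emph{Arch. Ration. Mech. Anal.} 210 (2013), 451--498.

\bibitem{GKsimple} G.~P. Galdi and M.~Kyed. A simple proof of $L^q$-estimates for the steady-state Oseen and Stokes equations in a rotating frame. Part I: Strong solutions. \emph{Proc. Amer. Math. Soc.} 141 (2013), 573--583.

\bibitem{GK} G.~P. Galdi and M.~Kyed. Time-periodic flow of a viscous liquid past a body. arXiv:1609.09829.

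\bibitem{Grafakos} L.~Grafakos. \emph{Classical Fourier Analysis}. 2nd ed., Springer, 2008.

\bibitem{KN} H.~Kozono and M.~Nakao. Periodic solutions of the Navier--Stokes equations in unbounded domains. \emph{T\^ohoku Math. J.} 48 (1996), 33--50.

\bibitem{Kyed} M.~Kyed. Existence and regularity of time-periodic solutions to the three-dimensional Navier--Stokes equations. arXiv:1309.5786. Journal version: \emph{Nonlinearity} 27 (2014), 2909--2935.

\bibitem{KyedMR} M.~Kyed. Maximal regularity of the time-periodic linearized Navier--Stokes system. \emph{J. Math. Fluid Mech.} 16 (2014), 523--538. arXiv:1308.5633.

\bibitem{Nirenberg} L.~Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{Prodi} G.~Prodi. Qualche risultato riguardo alle equazioni di Navier--Stokes nel caso bidimensionale. \emph{Rend. Sem. Mat. Univ. Padova} 30 (1960), 1--15.

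\bibitem{Serrin59} J.~Serrin. A note on the existence of periodic solutions of the Navier--Stokes equations. \emph{Arch. Rational Mech. Anal.} 3 (1959), 120--122.

\bibitem{Serrin63} J.~Serrin. The initial value problem for the Navier--Stokes equations. In \emph{Nonlinear Problems}, Univ. of Wisconsin Press, 1963, 69--98.

\bibitem{Yudovich} V.~I. Yudovich. Periodic motions of a viscous incompressible fluid. \emph{Soviet Math. Dokl.} 1 (1960), 168--172.

\end{thebibliography}

\end{document}
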